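\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}

\renewcommand\AA{{\mathcal A}}
\newcommand\BB{{\mathcal B}}
\newcommand\FF{{\mathcal F}}
\newcommand\MM{{\mathcal M}}
\newcommand\RR{{\mathcal R}}
\newcommand\CCC{{\mathbb C}}
\newcommand\NNN{{\mathbb N}}
\newcommand\PPP{{\mathbb P}}
\newcommand\QQQ{{\mathbb Q}}
\newcommand\KKKK{{\mathfrak K}}
\newcommand\res{\mathord{\upharpoonright}}
\newcommand\Sh{\mathrm{Sh}}
\newcommand\supt{\mathrm{supt}}
\newcommand\dom{\mathrm{dom}}
\newcommand\Tr{\mathrm{Tr}}
\newcommand\leac{\sqsubseteq_{\mathrm c}}
\newcommand\cat{^{\frown}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}
\newenvironment{proofof}[1]{\medskip\noindent\textbf{Proof of #1.}}{\hfill$\Box$\medskip}

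\begin{document}

\title{Function Algebras, Cantor Sets,\\ and Countable Tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compact space has the \emph{Complex Stone-Weierstrass Property} (CSWP)
iff it carries no proper uniform algebra. By theorems of W.~Rudin, a
compact metric space has the CSWP iff it contains no Cantor set. We prove
that the Proper Forcing Axiom extends this criterion to all compact spaces
of countable tightness. In ZFC, we prove it for Rosenthal compacta and for
monotonically normal compacta. Also in ZFC, a space is removable iff it is
totally disconnected and has the CSWP, which answers a question of Hart and
Kunen; and a totally disconnected compact space carries a maximal uniform
algebra iff it contains a Cantor set.
\end{abstract}

\section{Introduction}
\label{sec-intro}
Throughout, ``space'' means Hausdorff space, and a \emph{Cantor subset} is
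a subspace homeomorphic to $2^\omega$.

\begin{definition}
For compact $X$, let $C(X)$ be the Banach algebra of continuous functions
from $X$ to $\CCC$. Write $\AA\leac C(X)$ when $\AA$ is a closed subalgebra
containing the constants and separating the points of $X$. The space $X$
has the \emph{Complex Stone-Weierstrass Property (CSWP)} iff the only such
$\AA$ is $C(X)$.
\end{definition}

The CSWP passes to closed subspaces. W.~Rudin proved that it fails for the
Cantor set \cite{RUD1} and holds for scattered spaces \cite{RUD2}. Hence
compact metric spaces obey what we shall call \emph{Rudin's criterion}:
\begin{center}
$X$ has the CSWP iff $X$ has no Cantor subset.
\end{center}
The criterion is false for $\beta\NNN$, by Hoffman and Singer \cite{HS},
and the problem has been to find out how far it does extend. Kunen proved
it for a compact linearly ordered space, or LOTS \cite{KU1}, and later for
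compact subspaces of a product of three of these \cite{KU2}. Hart and Kunen
\cite{HK1} proved it for the product of a compact LOTS and a compact
scattered space. In \cite{HK2} they considered whether it might hold for
all sufficiently small spaces, and used $\diamondsuit$ to build a first
countable counterexample. Citing that example, Kunen \cite{KU2} expressed
doubt that any condition on cardinal functions would be enough.

Under the Proper Forcing Axiom (PFA), a weak condition of this kind is
enough. Recall that $X$ has \emph{countable tightness} iff each point in
the closure of a set $A\subseteq X$ is in the closure of a countable subset
of $A$. First countable spaces, sequential spaces and hereditarily
separable spaces all have this property.

\begin{theorem}
\label{thm-pfa}
Assume PFA. A compact space of countable tightness has the CSWP iff it has
no Cantor subset. In that case it is also totally disconnected.
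\end{theorem}

So, granting the consistency of PFA, Rudin's criterion for first countable
compacta is independent of ZFC. The remaining theorems need no extra axiom.
A \emph{Rosenthal compactum} is a space homeomorphic to a pointwise compact
set of real functions of the first Baire class on a Polish space.

\begin{theorem}
\label{thm-zfc}
Let $\KKKK$ be the least class of compact spaces which contains every
Rosenthal compactum and every compact LOTS, and is closed under closed
subspaces, continuous images and countable products. Then Rudin's criterion
holds throughout $\KKKK$.
\end{theorem}

This covers the monotonically normal compacta, since they are continuous
images of compact LOTSes (M.~E.~Rudin \cite{MER}).

The main tool of \cite{HK1} is the class of \emph{removable} spaces
(Definition \ref{def-remove}). Hart and Kunen showed that a removable space
is totally disconnected and has the CSWP, and asked about the converse.

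\begin{theorem}
\label{thm-remove}
A compact space is removable iff it is totally disconnected and has the
CSWP.
\end{theorem}

They also asked whether the CSWP is preserved by disjoint sums, and Kunen
\cite{KU2} asked whether it is local. For totally disconnected spaces, both
answers are positive.

\begin{theorem}
\label{thm-union}
A compact space $X$ has the CSWP in each of the following cases.
\begin{itemize}
\item[1.] $X$ is the union of two closed sets with the CSWP, at least one
of which is totally disconnected.
\item[2.] Each point of $X$ has a totally disconnected closed neighborhood
with the CSWP.
\item[3.] $X$ is a countable union of totally disconnected closed sets with
the CSWP.
\end{itemize}
\end{theorem}

Finally, call $\AA\leac C(X)$ \emph{maximal} iff $\AA\ne C(X)$ and no closed
algebra lies strictly between $\AA$ and $C(X)$. Hoffman and Singer
\cite{HS} found a maximal algebra on the Cantor set, and showed that no
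maximal subalgebra of $L^\infty$ contains $H^\infty$. For maximal algebras,
the Cantor set decides the matter among all totally disconnected spaces,
however large.

\begin{theorem}
\label{thm-max}
A totally disconnected compact space $X$ carries a maximal
$\AA\leac C(X)$ iff $X$ has a Cantor subset.
\end{theorem}

All five theorems come from one dichotomy, Lemma \ref{lemma-main}. It shows
that, in a space with no Cantor subset, the closed sets with connected hull
can be subdivided much as continua can. Binary trees of subcontinua of $X$
were used by Kunen \cite[\S3]{KU2} to find Cantor subsets, and by Hart and
Kunen \cite[\S3]{HK3} to obtain totally proper forcing orders. We borrow
both ideas. The new step is to grow the tree in the maximal ideal space,
where there are continua even if $X$ is totally disconnected, and to steer
its branches back into $X$ by the local maximum modulus principle.

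Section \ref{sec-basic} derives the first four theorems from two lemmas.
The analytic one is proved in Section \ref{sec-cantor} and the
set-theoretic one in Section \ref{sec-stable}; neither of these sections
uses the other. Section \ref{sec-conc} contains the proof of Theorem
\ref{thm-max}, some further consequences, and the case of the sum problem
which we do not settle.

\section{Basic Techniques}
\label{sec-basic}
We work with \emph{hulls}, \emph{linked sets}, and \emph{stable spaces}.
For standard facts about function algebras, see Gamelin \cite{GAM}.

Let $\AA\leac C(X)$. We view $X$ as a subspace of the maximal ideal space
$\MM=\MM(\AA)$, and each $f\in\AA$ as a function on $\MM$. For
$E\subseteq\MM$, let $\|f\|_E$ be the supremum of $|f|$ on $E$, with
$\|f\|_\emptyset=0$. Then $\|f\|_\MM=\|f\|_X=\|f\|$. The \emph{\v Silov
boundary} $\Sh(\AA)$ is the least closed $S\subseteq X$ such that
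$\|f\|_S=\|f\|$ for all $f\in\AA$. So, if an open $V\subseteq X$ meets
$\Sh(\AA)$, then some $f\in\AA$ satisfies $\|f\|_{X\setminus V}<1<\|f\|$.

\begin{definition}
For non-empty closed $F\subseteq X$, let $\AA_F$ be the closure in $C(F)$
of $\{f\res F:f\in\AA\}$. The \emph{hull} of $F$ is
\[
\widehat F=\{\varphi\in\MM:\ |f(\varphi)|\le\|f\|_F
\text{ for all } f\in\AA\}.
\]
Call $F$ \emph{linked} iff $|F|>1$ and $\widehat F$ is connected. Let
$\PPP(\AA)$ be the family of linked sets, ordered by inclusion.
\end{definition}

The maximal ideal space of $\AA_F$ is $\widehat F$. By \v Silov's Idempotent
Theorem \cite[\S III.6]{GAM}, $\widehat F$ is connected iff the only
idempotents of $\AA_F$ are the \emph{trivial} ones, $0$ and $1$. Note that
$\PPP(\AA_H)=\{F\in\PPP(\AA):F\subseteq H\}$.

We also use the following consequence of Bishop's antisymmetric
decomposition \cite[Theorem II.13.1]{GAM}.

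\begin{lemma}
\label{lemma-bishop}
If $\AA\leac C(X)$ and $\AA\ne C(X)$, then there is a closed $F\subseteq X$
with $|F|>1$ such that every real-valued function in $\AA_F$ is constant.
In particular, $F$ is linked and $\AA_F\ne C(F)$.
\end{lemma}

\begin{lemma}
\label{lemma-linked}
Let $\AA\leac C(X)$.
\begin{itemize}
\item[1.] If $F$ is linked and totally disconnected, then $\AA_F\ne C(F)$,
so $F$ fails the CSWP.
\item[2.] If $\PPP(\AA)=\emptyset$, then $X$ is totally disconnected and
$\AA=C(X)$.
\item[3.] If $F$ is linked, then so is $\Sh(\AA_F)$.
\item[4.] The intersection of a decreasing sequence of linked sets is
either linked or a singleton.
\end{itemize}
\end{lemma}
\begin{proof}
In (1), $C(F)$ has a non-trivial idempotent and $\AA_F$ does not. For (2),
use Lemma \ref{lemma-bishop} and the fact that each closed connected set
with more than one point is linked. For (3), the set $\Sh(\AA_F)$ has the
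same hull as $F$, and it is not a singleton because a singleton is its own
hull. For (4), let $F=\bigcap_nF_n$. By compactness,
$\|f\|_F=\inf_n\|f\|_{F_n}$ for all $f\in\AA$. Hence
$\widehat F=\bigcap_n\widehat{F_n}$, which is connected.
\end{proof}

A \emph{Cantor tree} in a compact space is a family of non-empty closed
sets $F_s$, for $s\in2^{<\omega}$, such that $F_{s\cat0}$ and $F_{s\cat1}$
are always disjoint subsets of $F_s$. For $b\in2^\omega$, put
$F_b=\bigcap_nF_{b\res n}$. Every neighborhood of $F_b$ includes some
$F_{b\res n}$. Thus, if all the $F_b$ are singletons, then sending $b$ to
the point of $F_b$ embeds $2^\omega$ into the space.

The following dichotomy is proved in Section \ref{sec-cantor}.

\begin{lemma}
\label{lemma-main}
Suppose that $X$ is compact, $|X|>1$, and $\AA\leac C(X)$ has only trivial
idempotents. Then every open $U\subseteq X$ which meets $\Sh(\AA)$ contains
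either a Cantor subset or a linked set.
\end{lemma}

We apply it first to the notion introduced in \cite{HK1}.

\begin{definition}
\label{def-remove}
A compact $H$ is \emph{removable} iff $U\cap\Sh(\AA)=\emptyset$ whenever
$X$ is compact, $\AA\leac C(X)$ has only trivial idempotents, and $U$ is a
proper open subset of $X$ whose closure embeds into $H$.
\end{definition}

\begin{proofof}{Theorem \ref{thm-remove}}
The forward implication is in \cite[\S2]{HK1}. Conversely, let $H$ be
totally disconnected with the CSWP, and take $X,\AA,U$ as in the
definition. If $U$ meets $\Sh(\AA)$, then $|X|>1$, because
$\emptyset\ne U\ne X$. By Lemma \ref{lemma-main}, $U$ contains a Cantor
subset or a linked set. Either one fails the CSWP, by \cite{RUD1} or by
Lemma \ref{lemma-linked}(1). This is impossible, since it embeds into $H$.
\end{proofof}

\begin{proofof}{Theorem \ref{thm-union}}
Suppose that $\AA\leac C(X)$ is proper. Take $F$ from Lemma
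\ref{lemma-bishop}, and let $S=\Sh(\AA_F)$. Restriction is an isometric
isomorphism from $\AA_F$ onto $\AA_S$. The set $S$ is linked, and
$\Sh(\AA_S)=S$. Also $\AA_S\ne C(S)$, since otherwise
$F\subseteq\widehat S=S$ and $\AA_F=C(F)$.

In each case, we claim that $S$ has a non-empty relatively open subset $U$
whose closure is totally disconnected and has the CSWP. In case (1), write
$X=H\cup K$, with $H$ totally disconnected. Then $S\not\subseteq K$, because
$S$ fails the CSWP, and we take $U=S\setminus K$. Case (2) is immediate, and
case (3) follows from the Baire Category Theorem in $S$. Such a $U$ contains
neither a Cantor subset nor a linked set, contrary to Lemma
\ref{lemma-main} for $\AA_S$.
\end{proofof}

To use the dichotomy repeatedly, we force with the linked sets. A poset is
\emph{totally proper} iff it is proper and adds no new $\omega$-sequences
of ground model objects. Part (3) of the next lemma is proved just as the
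corresponding fact about subcontinua is proved in \cite[\S3]{HK3}.

\begin{lemma}
\label{lemma-proper}
Suppose that $X$ has no Cantor subset, $\AA\leac C(X)$, and $F$ is linked.
\begin{itemize}
\item[1.] Each open set meeting $\Sh(\AA_F)$ contains a linked subset
of $F$.
\item[2.] $F$ has two disjoint linked subsets.
\item[3.] $\PPP(\AA_F)$ is totally proper.
\end{itemize}
\end{lemma}
\begin{proof}
Part (1) is Lemma \ref{lemma-main} for $\AA_F$. Part (2) follows, since
$\Sh(\AA_F)$ has at least two points.

For (3), let $\PPP=\PPP(\AA_F)$. Take a large regular $\theta$, a countable
$N\prec H(\theta)$ containing $\PPP$, and $p\in\PPP\cap N$. Let $D_n$, for
$n\in\omega$, be the dense subsets of $\PPP$ which belong to $N$. By (2)
and elementarity, there is a Cantor tree of sets $F_s\in\PPP\cap N$ with
$F_\emptyset=p$ and $F_s\in D_n$ whenever $s$ has length $n+1$. As $X$ has
no Cantor subset, some $F_b$ is not a singleton. By Lemma
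\ref{lemma-linked}(4), $F_b\in\PPP$. This condition extends $p$ and extends
a member of every $D_n\cap N$. So it is $(N,\PPP)$-generic, and it decides
all the values of each name in $N$ for an $\omega$-sequence of ground model
objects.
\end{proof}

In a generic extension $V[G]$, a space from $V$ is given the topology
generated by its old open sets.

\begin{definition}
A compact space $Z$ is \emph{stable} iff every totally proper poset forces
that $Z$ is still compact.
\end{definition}

The analogous notion for countably closed posets is studied by Dias and
Tall \cite{DT}.

\begin{theorem}
\label{thm-fiber}
Suppose that $X$ is compact with no Cantor subset, $Z$ is stable, and
$\pi:X\to Z$ is continuous.
\begin{itemize}
\item[1.] For any $\AA\leac C(X)$, each linked set has a linked subset on
which $\pi$ is constant.
\item[2.] If every non-empty fiber of $\pi$ is totally disconnected and has
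the CSWP, then the same is true of $X$.
\end{itemize}
In particular, a stable space with no Cantor subset is totally disconnected
and has the CSWP.
\end{theorem}
\begin{proof}
Suppose that (1) fails for the linked set $F_0$, and let
$\PPP=\PPP(\AA_{F_0})$. For $z\in Z$, we claim that
\[
D_z=\{F\in\PPP: z\notin\pi(F)\}
\]
is dense. Given $F\in\PPP$, the set $\Sh(\AA_F)$ is also in $\PPP$, so
$\pi$ is not constant on it. Thus it meets the open set
$X\setminus\pi^{-1}\{z\}$, and Lemma \ref{lemma-proper}(1) gives an
extension of $F$ in $D_z$.

If $G$ is $\PPP$-generic, then the closed sets $\pi(F)$, for $F\in G$, have
the finite intersection property, and their intersection is empty. Since
$\PPP$ is totally proper, this contradicts the stability of $Z$.

Under the hypothesis of (2), no fiber contains a linked set, by Lemma
\ref{lemma-linked}(1). So (1) gives $\PPP(\AA)=\emptyset$ for every $\AA$,
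and Lemma \ref{lemma-linked}(2) applies. For the last assertion, let $\pi$
be the identity.
\end{proof}

We now need a supply of stable spaces. This is provided in Section
\ref{sec-stable}, where we prove:

\begin{lemma}
\label{lemma-stable}
\
\begin{itemize}
\item[1.] Stability is preserved by closed subspaces, continuous images and
countable products.
\item[2.] Separable compact LOTSes are stable, and hence so are compact
metric spaces.
\item[3.] Rosenthal compacta are stable.
\item[4.] Under PFA, compact spaces of countable tightness are stable.
\end{itemize}
\end{lemma}

\begin{proofof}{Theorem \ref{thm-pfa}}
A space with a Cantor subset fails the CSWP by \cite{RUD1}. For the
converse, combine Lemma \ref{lemma-stable}(4) with Theorem
\ref{thm-fiber}.
\end{proofof}

As in \cite{KU1,HK1}, measures let us reach some connected spaces as well.
Here a \emph{measure} is a finite positive regular Borel measure, and
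$\supt(\mu)$ is its closed support. We quote two facts from
\cite[\S5]{KU1}; see also \cite[\S2]{HK1}.

\begin{lemma}
\label{lemma-supt}
A compact space has the CSWP if the supports of all its measures do. The
support of a measure on a compact LOTS is a separable compact LOTS.
\end{lemma}

\begin{definition}
A compact space is \emph{measure-stable} iff the support of each of its
measures is stable.
\end{definition}

\begin{proofof}{Theorem \ref{thm-zfc}}
By Theorem \ref{thm-fiber} and Lemma \ref{lemma-supt}, Rudin's criterion
holds for all measure-stable spaces. We show that these include $\KKKK$.
Rosenthal compacta and compact LOTSes are measure-stable by Lemmas
\ref{lemma-stable} and \ref{lemma-supt}. Measure-stability clearly passes
to closed subspaces. If $\pi$ maps the compact space $X$ continuously onto
$Y$, then each measure $\nu$ on $Y$ is the image of a measure $\mu$ on $X$,
and $\supt(\nu)=\pi(\supt(\mu))$. The support of a measure on a countable
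product lies in the product of the supports of its marginals. So Lemma
\ref{lemma-stable}(1) handles images and products.
\end{proofof}

\section{Some Cantor Sets}
\label{sec-cantor}
Throughout this section, $\AA\leac C(X)$ has only trivial idempotents, so
that $\MM=\MM(\AA)$ is connected. Expressions such as $\{|f|\ge1\}$ denote
subsets of $\MM$. We need the local maximum modulus principle (\cite{ROS},
or \cite[\S III.8]{GAM}):

\begin{theorem}[Rossi]
\label{thm-rossi}
If $O\subseteq\MM$ is open, with topological boundary $\partial O$, then
$\|h\|_O\le\|h\|_{\partial O\cup(O\cap\Sh(\AA))}$ for all $h\in\AA$.
\end{theorem}

We also use two standard facts from topology. In a compact space, each
component is the intersection of the clopen sets containing it. And if $E$
is a proper closed subset of a compact connected space $D$, then each
component of $E$ meets the boundary of $E$ in $D$; this is known as
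\emph{boundary bumping}.

\begin{definition}
A \emph{cell} is a pair $(K,f)$ such that $f\in\AA$, the set $K$ is a
component of $\{|f|\ge1\}$, $K\ne\MM$, and $\|f\|_K>1$. Its \emph{rim} is
$K\cap\{|f|=1\}$.
\end{definition}

The rim is non-empty, by boundary bumping in $\MM$. Although $K$ may have
empty interior, it obeys a maximum principle.

\begin{lemma}
\label{lemma-cell-max}
If $(K,f)$ is a cell with rim $R$, then $\|h\|_K=\|h\|_{R\cup(K\cap X)}$
for all $h\in\AA$.
\end{lemma}
\begin{proof}
Let $E=\{|f|\ge1\}$ and $B=\{|f|=1\}\cup X$, and fix $r>\|h\|_{K\cap B}$.
The compact set $E\cap B\cap\{|h|\ge r\}$ misses $K$, so it misses some
relatively clopen $E'\subseteq E$ with $K\subseteq E'$. Thus $|h|<r$ on
$E'\cap B$. The set $O=E'\cap\{|f|>1\}$ is open in $\MM$, and
\[
\partial O\subseteq E'\setminus O\subseteq E'\cap B,
\qquad O\cap\Sh(\AA)\subseteq E'\cap B .
\]
By Theorem \ref{thm-rossi}, $|h|\le r$ on $O$, and hence on all of $E'$.
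\end{proof}

\begin{lemma}
\label{lemma-subcell}
Let $(K,f)$ be a cell with rim $R$. If $g\in\AA$ and $\|g\|_R<1<\|g\|_K$,
then there is a cell $(D,g)$ with $D\subseteq K$.
\end{lemma}
\begin{proof}
Choose $\varphi\in K$ with $|g(\varphi)|>1$, and let $D$ be its component
in $\{|g|\ge1\}$. Then $D\cap R=\emptyset$, so $D\ne\MM$ and $(D,g)$ is a
cell. Let $D'$ be the component of $\varphi$ in $D\cap\{|f|\ge1\}$. We have
$D'\subseteq K\setminus R$, so $|f|>1$ on $D'$. If $D$ were not contained in
$\{|f|\ge1\}$, boundary bumping in $D$ would give a point of $D'$ at which
$|f|=1$. Hence $D=D'\subseteq K$.
\end{proof}

The next two lemmas let us split a cell, and move it toward the hull of its
trace on $X$.

\begin{lemma}
\label{lemma-split}
For each cell $(K,f)$, there are cells $(D_0,g_0)$ and $(D_1,g_1)$ such
that $D_0,D_1$ are disjoint subsets of $K$.
\end{lemma}
\begin{proof}
Let $R$ be the rim, let $\BB\leac C(K)$ be the closure of
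$\{h\res K:h\in\AA\}$, and let $S=\Sh(\BB)\subseteq K$. Choose
$\varphi_0\in S$ with $|f(\varphi_0)|=\|f\|_K>1$. Then $\varphi_0\notin R$.

Suppose that $S\subseteq R\cup\{\varphi_0\}$. Then the powers of
$f/f(\varphi_0)$ converge uniformly on $S$ to the characteristic function
of $\{\varphi_0\}$. Since restriction to $S$ is isometric on $\BB$, they
converge uniformly on $K$ to an idempotent $e\in\BB$. Now $e(\varphi_0)=1$,
while $e=0$ on the non-empty set $R$. This is impossible, as $K$ is
connected.

So there is a second point $\varphi_1\in S\setminus R$. Take disjoint
relatively open sets $V_0,V_1\subseteq K\setminus R$ with
$\varphi_i\in V_i$. As $V_i$ meets $\Sh(\BB)$, there is a $g_i\in\AA$ with
$\|g_i\|_{K\setminus V_i}<1<\|g_i\|_K$. Lemma \ref{lemma-subcell} gives a
cell $(D_i,g_i)$ with $D_i\subseteq K\cap\{|g_i|\ge1\}\subseteq V_i$.
\end{proof}

\begin{lemma}
\label{lemma-shrink}
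For each cell $(K,f)$ and each $\varepsilon>0$, there is a cell $(D,g)$
with $D\subseteq K$ such that, for all $h\in\AA$,
\[
\|h\|_D\le\max\big(\varepsilon\|h\|,\ (1+\varepsilon)\|h\|_{K\cap X}\big).
\]
\end{lemma}
\begin{proof}
Let $a=\|f\|_K>1$. Choose $m\ge1$ with $a^{-m}<\varepsilon$. Then choose
$c\in(1,a)$ so close to $a$ that $c^{-m}<\varepsilon$ and
$(a/c)^m<1+\varepsilon$. Apply Lemma \ref{lemma-subcell} to $g=f/c$ to
obtain $D$. We have $|g|\ge1$ on $D$, and $|g|=1/c$ on the rim of $(K,f)$.
So by Lemma \ref{lemma-cell-max},
\[
\|h\|_D\le\|hg^m\|_K\le
\max\big(c^{-m}\|h\|,\ (a/c)^m\|h\|_{K\cap X}\big).
\]
\end{proof}

One cell $D$ serves for every $h$ in this lemma. That is why a construction
of length $\omega$ suffices, even when $\AA$ is not separable.

\begin{proofof}{Lemma \ref{lemma-main}}
Assume that $U$ contains no linked set. Choose an open $W\ne X$ which meets
$\Sh(\AA)$ and whose closure $H$ lies in $U$. Then $\PPP(\AA_H)=\emptyset$.
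By Lemma \ref{lemma-linked}(2), $H$ is totally disconnected and
$\AA_H=C(H)$. In particular, $\widehat H=H$.

Take $f\in\AA$ with $\|f\|_{X\setminus W}<1<\|f\|$. Let $K_\emptyset$ be a
component of $\{|f|\ge1\}$ containing a point at which $|f|>1$. Then
$K_\emptyset\cap X\subseteq W$, so $K_\emptyset\ne\MM$ and
$(K_\emptyset,f)$ is a cell. Apply Lemmas \ref{lemma-split} and
\ref{lemma-shrink} alternately. This produces cells $(K_s,f_s)$, for
$s\in2^{<\omega}$, such that the $K_s$ form a Cantor tree in $\MM$, and
\[
\|h\|_{K_s}\le\max\big(2^{-n}\|h\|,\ (1+2^{-n})\|h\|_H\big)
\]
whenever $h\in\AA$ and $s$ has length $n\ge1$.

Fix $b\in2^\omega$. Letting $n\to\infty$, we get $\|h\|_{K_b}\le\|h\|_H$
for all $h\in\AA$. Thus $K_b\subseteq\widehat H=H$. Being a decreasing
intersection of non-empty compact connected sets, $K_b$ is non-empty and
connected. So $K_b$ is a singleton, and these singletons form a Cantor
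subset of $H\subseteq U$.
\end{proofof}

\section{Some Stable Spaces}
\label{sec-stable}
Let $Z$ be compact in $V$, and let $V[G]$ be a totally proper extension.
Every sequence in $Z$ from $V[G]$ lies in $V$, and its cluster points
remain cluster points. So $Z$ is at least \emph{countably} compact in
$V[G]$.

For Rosenthal compacta we use the theorem of Bourgain, Fremlin and
Talagrand \cite{BFT} that $B_1(P)$ is angelic. Here $P$ is a Polish space,
and $B_1(P)$ is the space of real functions of the first Baire class on
$P$, with the pointwise topology. The theorem says that if
$A\subseteq B_1(P)$ is relatively countably compact, then its closure in
$B_1(P)$ is compact and consists of limits of sequences from $A$. The idea
of studying these compacta in generic extensions is due to Todorcevic
\cite{TOD}.

\begin{proofof}{Lemma \ref{lemma-stable}(1)(2)(3)}
Work in a totally proper extension $V[G]$.

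For (1), closed sets stay closed and continuous maps stay continuous. A
countable product acquires no new points, so Tychonov's Theorem applies to
it in $V[G]$.

For (2), let $L$ be a compact LOTS in $V$, with a countable dense set $D$.
Its topology in $V[G]$ is still the order topology, so we must show that
each non-empty $A\subseteq L$ has a supremum. The countable set
$\{d\in D:\exists a\in A\,(d\le a)\}$ lies in $V$, and therefore has a
supremum $c\in L$. Every upper bound of $A$ is at least $c$, so we are done
if $c$ bounds $A$. If $a\in A$ and $a>c$, then $(c,a)$ misses $D$, so $a$ is
the immediate successor of $c$. There is only one such $a$, and it is the
maximum of $A$. Compact metric spaces are then stable by (1), since they
embed into $[0,1]^\omega$.

For (3), let $Z\subseteq B_1(P)$ be compact in $V$. As there are no new
$\omega$-sequences, $P$ is still Polish and $Z$ is still a subspace of
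$B_1(P)$. Since $Z$ is countably compact, its closure in $B_1(P)$ is
compact, and each point of that closure is the limit of a sequence from
$Z$. The sequence has a cluster point in $Z$, which must be its limit. So
$Z$ equals its closure.
\end{proofof}

Part (4) uses the method by which Balogh \cite{BAL} solved the
Moore-Mr\'owka problem under PFA; see also \cite{BDFN}. The next lemma is a
form of that known argument, using Todorcevic's technique of models as side
conditions. We include the proof because we must apply it inside $V[G]$,
where PFA need not hold. For a related preservation result about countably
closed forcing, see Dow and K.~P.~Hart \cite{DH}.

\begin{lemma}
\label{lemma-free}
Suppose that the compact space $K$ has a countably compact subspace $Y$
which is not closed. Then some proper poset $\QQQ$ forces that there are
points $x_\alpha\in K$ and ground model functions $f_\alpha\in C(K,[0,1])$,
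for $\alpha<\omega_1$, such that
\[
f_\alpha(x_\beta)\le\tfrac14\ \text{ for }\beta\le\alpha,
\qquad
f_\alpha(x_\beta)\ge\tfrac34\ \text{ for }\beta>\alpha .
\]
\end{lemma}
\begin{proof}
By Arhangel'ski\u\i\ \cite{AR}, a compact space of uncountable tightness
contains a free $\omega_1$-sequence, that is, one in which each initial
segment and the complementary final segment have disjoint closures. In that
case, use Urysohn's Lemma and the trivial poset. So assume that $K$, and
hence $Y$, has countable tightness.

Fix a point $z\in K\setminus Y$ in the closure of $Y$. From now on, closures
are taken in $Y$. Let $\FF$ be a maximal filter of closed subsets of $Y$
which contains the trace on $Y$ of each closed neighborhood of $z$. For
$x\in Y$, choose $f_x\in C(K,[0,1])$ with $f_x(x)=0$ and $f_x(z)=1$, and put
\[
O_x=\{y\in Y:f_x(y)<\tfrac14\},\qquad
F_x=\{y\in Y:f_x(y)\ge\tfrac34\}\in\FF .
\]
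Fix a large regular $\theta$. A \emph{model} will mean a countable
$N\prec H(\theta)$ containing $K$, $Y$, $\FF$ and the map $x\mapsto f_x$.
By countable compactness, the set
\[
\Tr(N)=\bigcap\{\overline{F\cap N}:F\in\FF\cap N\}
\]
is non-empty. If $x\in\Tr(N)$ and $A\in N$ is a subset of $Y$, then:
\begin{itemize}
\item[a.] $x\in A$ implies $\overline A\in\FF$.
\item[b.] $\overline A\in\FF$ implies $x\in\overline{A\cap N}$.
\end{itemize}
For (a), if $\overline A\notin\FF$, then by maximality and elementarity some
$F\in\FF\cap N$ misses $A$, whereas $x\in F$. For (b), each point of
$\overline A\cap N$ is in the closure of a countable subset of $A$. That
subset may be chosen in $N$, and is then included in $N$. So
$\overline A\cap N\subseteq\overline{A\cap N}$, and (b) follows.

\emph{The poset.} A condition is a finite function $p$ whose domain is an
$\in$-chain of models, such that $p(N)\in\Tr(N)$ for $N\in\dom(p)$, and
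$p(N)\in L$ whenever $N\in L$ are both in $\dom(p)$. For $N\in\dom(p)$, let
\[
W(p,N)=\bigcap\{O_{p(L)}:L\in\dom(p),\ N\subseteq L,\ p(N)\in O_{p(L)}\}.
\]
This is an open neighborhood of $p(N)$ inside $O_{p(N)}$. Put $q\le p$ iff
$q\supseteq p$, and $q(N')\in W(p,N)$ whenever
$N'\in\dom(q)\setminus\dom(p)$ and $N$ is the least member of $\dom(p)$
above $N'$. There is no requirement on models above all of $\dom(p)$.

To check transitivity, let $r\le q\le p$. Suppose that
$N''\in\dom(r)\setminus\dom(q)$, and that $N$ and $N'$ are the least members
of $\dom(p)$ and $\dom(q)$, respectively, above $N''$. Whether or not
$N'=N$, we have $q(N')\in W(p,N)$. So each set in the intersection defining
$W(p,N)$ also occurs in that defining $W(q,N')$, and
$r(N'')\in W(q,N')\subseteq W(p,N)$.

\emph{Properness.} Let $M$ be a countable elementary submodel of a much
larger $H(\lambda)$, containing $\QQQ$, $\theta$ and the objects above, and
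let $p\in\QQQ\cap M$. Put $N_0=M\cap H(\theta)$, choose $x_0\in\Tr(N_0)$,
and let $q=p\cup\{(N_0,x_0)\}\le p$. We show that $q$ is
$(M,\QQQ)$-generic. So let $D\in M$ be dense and open, and let $r\le q$ with
$r\in D$. We need an $s\in D\cap M$ compatible with $r$.

Let $r_0\in N_0$ be the part of $r$ below $N_0$. List the rest of $r$ in
increasing order as $(N_i,x_i)$, for $i<n$. Let $T_n$ be the set of all
$(y_0,\dots,y_{n-1})\in Y^n$ such that some member of $D$ consists of $r_0$
followed by $n$ further pairs, whose second coordinates are
$y_0,\dots,y_{n-1}$ in that order. For $i=n-1,\dots,0$ and $\sigma\in Y^i$,
define
\[
A_\sigma=\{y\in Y:\sigma\cat y\in T_{i+1}\},\qquad
T_i=\{\sigma\in Y^i:\overline{A_\sigma}\in\FF\}.
\]
Every $T_i$ is in $N_0$. We have $(x_0,\dots,x_{n-1})\in T_n$. If
$(x_0,\dots,x_i)\in T_{i+1}$ and $\sigma=(x_0,\dots,x_{i-1})$, then
$x_i\in A_\sigma\in N_i$, so $\sigma\in T_i$ by (a). Thus the empty sequence
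is in $T_0$.

Now apply (b) to $N_0$ and $x_0$, $n$ times, to choose successively
\[
y_i\in A_{(y_0,\dots,y_{i-1})}\cap N_0\cap W(r,N_0)\qquad(i<n).
\]
The resulting tuple is in $T_n\cap M$, so it has a witness $s\in D\cap M$.
Since $s\in N_0$, the union $s\cup r$ is a condition. It extends $s$ because
the $N_i$ lie above $\dom(s)$. It extends $r$ because each $y_i$ is in
$W(r,N_0)$.

\emph{The sequence.} Let $g$ be the union of a generic filter, and write
$\delta_N=N\cap\omega_1$. The set $\{\delta_N:N\in\dom(g)\}$ is stationary,
since the condition $q$ above forces $\delta_{N_0}$ into each club with a
name in $M$. Given $N\in\dom(g)$, take a condition $p$ in the filter with
$N\in\dom(p)$. Let $\gamma_N<\delta_N$ bound the ordinals $\delta_L$ for the
$L\in\dom(p)$ below $N$. By the definition of the order,
\[
g(N')\in O_{g(N)}\quad\text{whenever } N'\in\dom(g)\text{ and }
\gamma_N<\delta_{N'}\le\delta_N .
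\]
By the Pressing Down Lemma, $\gamma_N$ is the same for uncountably many $N$.
List these in increasing order as $L_\alpha$, for $\alpha<\omega_1$, and put
$x_\alpha=g(L_\alpha)$ and $f_\alpha=f_{x_\alpha}$. If $\beta\le\alpha$,
then $x_\beta\in O_{x_\alpha}$. If $\beta>\alpha$, then
$F_{x_\alpha}\in\FF\cap L_\beta$, so
$x_\beta\in\Tr(L_\beta)\subseteq F_{x_\alpha}$.
\end{proof}

\begin{proofof}{Lemma \ref{lemma-stable}(4)}
Assume PFA, and let $Z$ be compact and not stable. We show that $Z$ has
uncountable tightness. Passing below a condition, fix a totally proper
$\PPP$ which forces that $Z$ is not compact.

Let $I=C(Z,[0,1])$, computed in $V$, and embed $Z$ into $[0,1]^I$ by
evaluation. In $V[G]$, let $K$ be the closure of $Z$ in this cube. Then $Z$
is countably compact, dense in $K$, and different from $K$. Every real
continuous function $u$ on $Z$ from $V$ has a unique continuous extension
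$\widetilde u$ to $K$. These extensions form an algebra which separates
points and contains the constants. By the real Stone-Weierstrass Theorem
and truncation, $\{\widetilde u:u\in I\}$ is uniformly dense in
$C(K,[0,1])$.

Apply Lemma \ref{lemma-free} in $V[G]$, with $Y=Z$, to obtain $\QQQ$. In the
further extension by $\QQQ$, choose $u_\alpha\in I$ with
$\|\widetilde u_\alpha-f_\alpha\|<1/12$. Then for every $\beta<\omega_1$ and
every finite $a\subseteq\omega_1$, there is an $x\in Z$ such that
\[
u_\alpha(x)>\tfrac23\ \text{ for }\alpha\in a\cap\beta,
\qquad
u_\alpha(x)<\tfrac13\ \text{ for }\alpha\in a\setminus\beta .
\tag{$*$}
\]
Indeed, the corresponding open subset of $K$ contains $x_\beta$, and so
meets $Z$.

The iteration $\PPP*\dot\QQQ$ is proper. By PFA, it has a filter in $V$
which decides each of the $\aleph_1$ names $\dot u_\alpha$. Each instance of
$(*)$ is an absolute statement about $Z$ and finitely many members of $I$,
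and one condition in the filter decides all the names involved. So we obtain
in $V$ a sequence $\langle u_\alpha:\alpha<\omega_1\rangle$ for which $(*)$
is always solvable in $Z$.

Work in $V$. By compactness, for each $\beta<\omega_1$ there is a
$y_\beta\in Z$ with $u_\alpha(y_\beta)\ge2/3$ for all $\alpha<\beta$ and
$u_\alpha(y_\beta)\le1/3$ for all $\alpha\ge\beta$. Choose
\[
y\in\bigcap_{\alpha<\omega_1}\overline{\{y_\beta:\beta>\alpha\}} .
\]
Then $u_\alpha(y)\ge2/3$ for all $\alpha$. But on any countable subset of
$\{y_\beta:\beta<\omega_1\}$, some $u_\alpha$ is at most $1/3$. So $y$ is in
the closure of this set and of none of its countable subsets.
\end{proofof}

\section{Remarks and Examples}
\label{sec-conc}
We first prove Theorem \ref{thm-max}, with two more equivalents. Call
$\AA\leac C(X)$ \emph{locally dense} iff each point of $X$ has a closed
neighborhood $H$ with $\AA_H=C(H)$. Call it \emph{pervasive} iff
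$\AA_H=C(H)$ for every non-empty proper closed $H\subseteq X$. By
\cite{RUD1} and \cite[\S4]{HS}, the Cantor set carries a pervasive algebra
$\RR$ with only trivial idempotents.

\begin{theorem}
\label{thm-max-full}
For a totally disconnected compact $X$, the following are equivalent.
\begin{itemize}
\item[1.] $X$ has a Cantor subset.
\item[2.] Some $\AA\leac C(X)$ is maximal.
\item[3.] Some proper $\AA\leac C(X)$, together with countably many further
functions, generates $C(X)$ as a closed algebra.
\item[4.] Some proper $\AA\leac C(X)$ is locally dense.
\end{itemize}
\end{theorem}
\begin{proof}
For $(1)\to(2)$ and $(1)\to(4)$, we follow Hoffman and Singer \cite{HS}. Let
$E\subseteq X$ be a Cantor subset, regard $\RR$ as an algebra on $E$, and
fix a non-trivial idempotent $e\in C(E)$. By Runge's Theorem, a closed
unital algebra which omits $e$ is at distance at least $1/2$ from $e$. So
Zorn's Lemma gives a closed algebra $\BB\supseteq\RR$ maximal among those
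omitting $e$. Since $\RR$ is pervasive, $\RR$ and $e$ generate $C(E)$. Hence
$\BB$ is maximal in $C(E)$. Let $\AA=\{f\in C(X):f\res E\in\BB\}$. Then
$\AA\leac C(X)$, and $\AA$ is maximal because it contains the kernel of the
restriction map onto $C(E)$. By the Tietze Extension Theorem, $\AA_H=C(H)$
whenever $E\not\subseteq H$, so $\AA$ is locally dense.

The implication $(2)\to(3)$ is trivial.

Now assume that (1) fails, and let $\AA\leac C(X)$ be proper. Fix a linked
set $F_0$. Every linked $F$ satisfies $\AA_F\ne C(F)$, by Lemma
\ref{lemma-linked}(1). By Lemma \ref{lemma-proper}(1), each neighborhood of
a point of $\Sh(\AA_{F_0})$ contains such an $F$. So (4) fails.

Given $g_n\in C(X)$ for $n\in\omega$, the map
$x\mapsto\langle g_n(x):n\in\omega\rangle$ has compact metric range. By
Theorem \ref{thm-fiber}(1), all the $g_n$ are constant on some linked $F$.
Then $\AA$ and the $g_n$ lie in the proper closed algebra
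$\{f\in C(X):f\res F\in\AA_F\}$. So (3) fails.
\end{proof}

Gorkin and O'Farrell \cite{GO} observe that no proper closed subalgebra of
$L^\infty$ containing $H^\infty$ is pervasive, and that total
disconnectedness alone cannot be the reason. In fact, $H^\infty$ plays no
role in this.

\begin{corollary}
Neither $L^\infty[0,1]$ nor $\ell^\infty$ has a proper closed subalgebra
which is pervasive on its maximal ideal space. In both algebras, each
maximal proper closed unital subalgebra has codimension one.
\end{corollary}
\begin{proof}
Each is of the form $C(X)$ with $X$ infinite and extremally disconnected.
Such an $X$ has no non-trivial convergent sequence, and hence no Cantor
subset. A pervasive algebra on $X$ is locally dense, so it equals $C(X)$ by
Theorem \ref{thm-max-full}. By the same theorem, a maximal proper closed
unital subalgebra fails to separate some two points $x,y$. It then equals
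$\{f:f(x)=f(y)\}$.
\end{proof}

The theorem of \cite{HK1} quoted in the Introduction is the case of the next
corollary in which $Y$ is scattered and $Z$ is a LOTS.

\begin{corollary}
Let $Y$ be compact and totally disconnected, with the CSWP. Let $Z$ be
measure-stable, with no Cantor subset. Then $Y\times Z$ has the CSWP.
\end{corollary}
\begin{proof}
A Cantor subset of $Y\times Z$ would have an uncountable compact metrizable
projection on one factor, and that projection would have a Cantor subset. So
$Y\times Z$ has none. The support of any measure on $Y\times Z$ lies in
$Y\times Z'$ for some stable $Z'\subseteq Z$. Apply Theorem
\ref{thm-fiber}(2) to the projection of $Y\times Z'$ onto $Z'$, and then use
Lemma \ref{lemma-supt}.
\end{proof}

Both alternatives in Lemma \ref{lemma-main} are needed, even for totally
disconnected spaces. For the algebra $\RR$, no proper closed subset of the
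Cantor set is linked. For $H^\infty$ on its \v Silov boundary, there are no
Cantor subsets. Also, PFA cannot be dropped from Lemma
\ref{lemma-stable}(4): by Theorem \ref{thm-fiber}, the first countable space
built from $\diamondsuit$ in \cite{HK2} is not stable.

We have not settled whether the disjoint sum of two \emph{arbitrary} spaces
with the CSWP has the CSWP. By Theorem \ref{thm-union}(1) and Lemma
\ref{lemma-supt}, each summand of a counterexample would have to carry a
measure whose support is not totally disconnected. So neither summand could
belong to $\KKKK$, and under PFA neither could have countable tightness.

\begin{thebibliography}{99}

\bibitem{AR} A. V. Arhangel'ski\u\i, On bicompacta hereditarily satisfying
Suslin's condition. Tightness and free sequences,
\textit{Soviet Math. Dokl.} 12 (1971) 1253--1257.

\bibitem{BAL} Z. Balogh, On compact Hausdorff spaces of countable tightness,
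\textit{Proc. Amer. Math. Soc.} 105 (1989) 755--764.

\bibitem{BDFN} Z. Balogh, A. Dow, D. H. Fremlin, and P. J. Nyikos, Countable
tightness and proper forcing, \textit{Bull. Amer. Math. Soc.} 19 (1988)
295--298.

\bibitem{BFT} J. Bourgain, D. H. Fremlin, and M. Talagrand, Pointwise compact
sets of Baire-measurable functions, \textit{Amer. J. Math.} 100 (1978)
845--886.

\bibitem{DT} R. R. Dias and F. D. Tall, Indestructibility of compact spaces,
arXiv:1211.1719.

\bibitem{DH} A. Dow and K. P. Hart, PFA and $\omega_1$-free compact spaces,
arXiv:2104.13698.

\bibitem{GAM} T. W. Gamelin, \textit{Uniform Algebras}, Prentice-Hall, 1969.

\bibitem{GO} P. Gorkin and A. G. O'Farrell, Pervasive algebras and maximal
subalgebras, \textit{Studia Math.} 206 (2011) 1--24.

\bibitem{HK1} J. E. Hart and K. Kunen, Complex function algebras and
removable spaces, arXiv:math/0311392.

\bibitem{HK2} J. E. Hart and K. Kunen, Inverse limits and function algebras,
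\textit{Topology Proc.} 30 (2006) 501--521.

\bibitem{HK3} J. E. Hart and K. Kunen, First countable continua and proper
forcing, arXiv:math/0608035.

\bibitem{HS} K. Hoffman and I. M. Singer, Maximal algebras of continuous
functions, \textit{Acta Math.} 103 (1960) 217--241.

\bibitem{KU1} K. Kunen, The complex Stone-Weierstrass property,
\textit{Fund. Math.} 182 (2004) 151--167.

\bibitem{KU2} K. Kunen, Ordered spaces, metric preimages, and function
algebras, arXiv:math/0512553.

\bibitem{ROS} H. Rossi, The local maximum modulus principle,
\textit{Ann. of Math.} 72 (1960) 1--11.

\bibitem{MER} M. E. Rudin, Nikiel's conjecture, \textit{Topology Appl.} 116
(2001) 305--331.

\bibitem{RUD1} W. Rudin, Subalgebras of spaces of continuous functions,
\textit{Proc. Amer. Math. Soc.} 7 (1956) 825--830.

\bibitem{RUD2} W. Rudin, Continuous functions on compact spaces without
perfect subsets, \textit{Proc. Amer. Math. Soc.} 8 (1957) 39--42.

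\bibitem{TOD} S. Todorcevic, Compact subsets of the first Baire class,
\textit{J. Amer. Math. Soc.} 12 (1999) 1179--1212.

\end{thebibliography}

\end{document}
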